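\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[numbers]{natbib}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Online Proportional Representation Via No-Regret Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a population decides one issue after another, each group of voters should get its way in proportion to its size and to how often it agrees. This requirement, \emph{extended justified representation} (EJR), can be met when all ballots are known in advance, but not when decisions are made online. We ask how close an online rule can come, with guarantees that do not depend on the number of voters or rounds. Using no-regret learning, we design, for every $\rho<1$, deterministic voter weights under which approval voting gives each group a $\rho-o(1)$ fraction of its entitlement as that entitlement grows. No online rule achieves $\rho=1$. In fact, we determine the exact price of a given $\rho$: the entitlement that a group must accumulate to be sure of any representation at all is $\frac1\rho\ln\frac1{1-\rho}$. We also show that EJR can be approximated online within a factor of $3$, but not within any factor below $e/(e-1)$.
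\end{abstract}

\section{Introduction}

Majority rule may be a fair way to settle a single question, but it is a poor way to settle a hundred. A faction with $51\%$ of the vote can win all hundred times, and leave everyone else with nothing. In a department that makes weekly decisions, or a council that works through a long agenda, we would expect a united third of the members to prevail about a third of the time.

In practice, however, factions are not fixed. People who agree today may disagree tomorrow, and a voter may belong to many overlapping groups. The literature on \emph{temporal voting} handles this by giving a claim to every group: if a group contains an $\alpha$ fraction of the voters, and its members approve a common alternative in $\tau$ of the rounds, then it is \emph{entitled} to $\alpha\tau$ favorable decisions. \emph{Extended justified representation} (EJR) requires some member of the group to be satisfied at least $\lfloor\alpha\tau\rfloor$ times.

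\citet{CGP24} showed that EJR can always be satisfied if all ballots are available at the outset. They also showed that it cannot be satisfied \emph{online}, that is, when each decision must be made before the next ballots are cast. But decisions are usually made online, so this impossibility leaves a basic question open:
\begin{quote}
\emph{How much of its entitlement can an online rule guarantee to every group, regardless of the number of voters and the number of rounds?}
\end{quote}

\subsection{Our Approach}

We build on an idea of \citet{HNP17}. They fix the voting rule, treat the voters as experts, and let a no-regret algorithm set the voters' weights. They also observe that when the outcome is linear in the weights, a random choice can be replaced by deterministic weights. Their aim is to compete with the best voter in hindsight. We use the same idea to be fair to all groups at once.

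In each round there is a lottery that gives every group its due in expectation. We use this lottery only as a benchmark. A voter's weight rises with what the lottery would have given her, and falls with what she actually receives. The winner is chosen by weighted approval voting, and by linearity its weighted support is at least that of the lottery.

The standard analysis of such a scheme charges a group of size $\alpha n$ a regret term that grows with $\ln(1/\alpha)$. This is too much, because groups can be arbitrarily small. We remove the term by exploiting a feature that ordinary experts lack: whenever a group agrees, \emph{satisfying the whole group is one of our options}. A neglected group therefore forces the winning score to be high in every round in which it agrees. On the other hand, if we aim for only a $1-\eps$ fraction of the benchmark, then the winning scores of all rounds sum to at most $1/\eps$. No group can be neglected for long.

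\subsection{Our Results}

We evaluate a rule by two numbers. Its \emph{ratio} is the fraction of a large entitlement that it guarantees. Its \emph{threshold} is the entitlement beyond which a group is certain to be satisfied at least once. A rule satisfying EJR would have ratio at least $1$ and threshold at most $1$.

Our main result, Theorem~\ref{thm:main}, determines the trade-off between the two exactly. For every $\rho\in(0,1)$, the infimum of the thresholds of online rules with ratio at least $\rho$ is
\[
h^*(\rho)\triangleq\frac1\rho\ln\frac1{1-\rho},
\]
and no online rule has ratio $1$. Thus every ratio below $1$ is achievable, whereas a guarantee of the form $\ell-o(\ell)$ for entitlement $\ell$ is not.

The positive half (Section~\ref{sec:possible}) is attained by a deterministic weighting scheme that does not know the number of rounds. It holds for the \emph{average} satisfaction of a group, and for cardinal as well as approval ballots. For fixed $\rho$, the average is at least $\rho\ell-O(\sqrt{\ell\ln\ln\ell})$. The negative half (Section~\ref{sec:impossible}) applies to all deterministic online rules, even if they know the number of rounds and each voter approves a single alternative per round.

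The same arguments show that EJR has an online $3$-approximation, and no $c$-approximation for $c<e/(e-1)$. We do not determine the best constant in this last problem.

\subsection{Related Work}

\citet{Lac20} introduced \emph{perpetual voting}, in which voters' weights depend on past outcomes, and \citet{BHPRT21} adapted justified representation~\cite{ABCEFW17} to it. The work closest to ours is that of \citet{CGP24}. Their online and semi-online guarantees concern groups that agree in \emph{every} round. For groups that agree only in some rounds, they prove that a version of Proportional Approval Voting satisfies EJR offline, and that no online rule satisfies even the weaker axiom of proportional justified representation (PJR), even if it knows the number of rounds.\footnote{Their conference paper calls these axioms \emph{strong} EJR and \emph{strong} PJR. We follow later usage, e.g.,~\cite{Teh26}.} \citet{BL26} approximate justified representation axioms online when there are many more rounds than voters. \citet{HST26} study temporal voting with ranked ballots. To our knowledge, no constant-factor online approximation of EJR was previously known. Measuring proportionality by average satisfaction is standard in committee elections~\cite{Sko21}.

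Exponential weights have been used in perpetual voting by \citet{KSS25}, who bound individual dissatisfaction under an assumption that limits conflicts among voters. We make no assumption about the ballots. Our benchmark is the maximum Nash product lottery, whose group guarantees are due to \citet{ABM19}. The learning tools that we borrow are listed in Section~\ref{sec:learning}. Our adversary is a relative of the triangular instances used in online matching~\cite{KVV90,KP00}.

\section{Preliminaries}

We first describe a single election, and then the ideas from online learning that shape our weights.

\subsection{Social Choice}

There is a set $[n]=\{1,\ldots,n\}$ of \emph{voters}. In a single round there is also a finite, nonempty set $C$ of \emph{alternatives}, and voter $i$ reports a value $a_i(c)\in[0,1]$ for each $c\in C$. The ballots are \emph{approval ballots} if all values are in $\{0,1\}$. Given weights $w_1,\ldots,w_n\geq0$, \emph{weighted approval voting} selects an alternative that maximizes $\sum_i w_ia_i(c)$, with ties broken arbitrarily.

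A lottery $p$ over $C$ gives voter $i$ the \emph{share} $r_i=\sum_c p(c)a_i(c)$. Let $N^+$ be the set of voters who have a positive value for some alternative. A \emph{Nash lottery} maximizes $\sum_{i\in N^+}\ln r_i$. The following property is well known (see, e.g.,~\cite{ABM19}).

\begin{proposition}\label{prop:nash}
The shares of a Nash lottery are positive on $N^+$, and $\sum_{i\in N^+}a_i(c)/r_i\leq n$ for every $c\in C$.
\end{proposition}
\begin{proof}
The uniform lottery has positive shares on $N^+$, so a maximizer does too. At a maximizer, the derivative of the objective in the direction of $c$ is $\sum_{i\in N^+}(a_i(c)-r_i)/r_i\leq0$.
\end{proof}

\subsection{Online Learning}\label{sec:learning}

A multiplicative weights algorithm~\cite{FS97} keeps a number for each expert, and rescales it in each round according to how the expert fared relative to the algorithm. The size of the update is set by a \emph{learning rate} $\eta$, and the sum of the numbers serves as a potential function.

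We borrow three refinements. Our update factors are linear in the payoffs, as in the \textsc{Prod} algorithm~\cite{CMS07}. We run many learning rates at once and mix them according to a prior, as in \textsc{Squint}~\cite{KvE15}. And we bound regret against a whole group of experts, as in quantile bounds~\cite{CFH09}. All proofs below are self-contained.

\section{Problem Formulation}

An \emph{election} consists of $T$ rounds with the same $n$ voters. Round $t$ has alternatives $C^t$ and values $a_i^t$. A rule selects $c^t\in C^t$, and voter $i$ receives $x_i^t\triangleq a_i^t(c^t)$. Her \emph{satisfaction} is $u_i\triangleq\sum_{t=1}^Tx_i^t$.

A rule is \emph{online} if $c^t$ depends only on rounds $1,\ldots,t$, and \emph{semi-online} if it may also depend on $T$. Rules are deterministic unless we say otherwise. A \emph{weighting scheme} is an online rule that fixes weights on the basis of rounds $1,\ldots,t-1$, and then applies weighted approval voting to round $t$.

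Consider a nonempty group $S\subseteq[n]$, and let $\alpha=|S|/n$. Its \emph{claim} in round $t$ and its \emph{entitlement} are
\[
e_t(S)\triangleq\alpha\cdot\max_{c\in C^t}\min_{i\in S}a_i^t(c)
\qquad\text{and}\qquad
\ell(S)\triangleq\sum_{t=1}^Te_t(S).
\]
Note that $0\leq e_t(S)\leq\alpha\leq1$. Under approval ballots, $\ell(S)$ is $\alpha$ times the number of rounds in which $S$ approves a common alternative. We write $\bar u(S)\triangleq\frac1{|S|}\sum_{i\in S}u_i$ for the average satisfaction of $S$.

\begin{definition}
The \emph{guarantee} $F_\R(\ell)$ of a rule $\R$ is the minimum of $\max_{i\in S}u_i$ over all elections with approval ballots and all groups $S$ with $\ell(S)\geq\ell$. The \emph{ratio} and the \emph{threshold} of $\R$ are
\[
\rho(\R)\triangleq\liminf_{\ell\to\infty}\frac{F_\R(\ell)}{\ell}
\qquad\text{and}\qquad
h(\R)\triangleq\inf\{\ell: F_\R(\ell)\geq1\}.
\]
For $c\geq1$, the rule is a \emph{$c$-approximation of EJR} if $F_\R(ck)\geq k$ for every positive integer $k$.
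\end{definition}

The function $F_\R$ is integer-valued and nondecreasing, and a $1$-approximation is precisely a rule that satisfies EJR. We can now state our main result.

\begin{theorem}\label{thm:main}
For every $\rho\in(0,1)$,
\[
\inf\{h(\R):\R\text{ is online and }\rho(\R)\geq\rho\}=\frac1\rho\ln\frac1{1-\rho}.
\]
The infimum is the same if $\R$ ranges over weighting schemes, or over semi-online rules. No semi-online rule has ratio $1$ or more.
\end{theorem}

\section{Randomized Outcomes}

If fairness in expectation is enough, the problem is easy: draw each winner from a Nash lottery. This is a consequence of the next lemma, which we will also need later. From now on, $r_i^t$ denotes the share of voter $i$ in a Nash lottery for round $t$.

\begin{lemma}\label{lem:share}
For every group $S$, round $t$ and $b\geq0$,
\[
\frac1{|S|}\sum_{i\in S}r_i^t\geq e_t(S)
\qquad\text{and}\qquad
\prod_{i\in S}(1+br_i^t)^{1/|S|}\geq1+b\,e_t(S).
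\]
\end{lemma}
\begin{proof}
We may assume that $e_t(S)>0$. Some alternative has value at least $e_t(S)\,n/|S|$ for every member of $S$. Applying Proposition~\ref{prop:nash} to this alternative gives
\[
\frac1{|S|}\sum_{i\in S}\frac1{r_i^t}\leq\frac1{e_t(S)}.
\]
The functions $y\mapsto1/y$ and $y\mapsto\ln(1+b/y)$ are convex and nonincreasing on $(0,\infty)$. Both claims follow from Jensen's inequality applied to the numbers $1/r_i^t$.
\end{proof}

Summing the first inequality over the rounds shows that drawing from Nash lotteries gives $\E[\bar u(S)]\geq\ell(S)$ for every group. But the realized decisions can be far less fair. If each voter approves only an alternative of her own, then the expected number of voters who are never satisfied is $n(1-1/n)^T$. This is large even when every voter is entitled to $\frac12\ln n$ decisions.

\section{Deterministic Weights}

We now turn to guarantees that hold with certainty. We first show what weighting schemes can achieve, and then show that no rule can improve on their trade-off between ratio and threshold.

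\subsection{A Possibility Result}\label{sec:possible}

Algorithm~\ref{alg} has a slack parameter $\eps\in[0,1)$, and we write $\theta\triangleq1-\eps$. It also has a finite or infinite list of learning rates $\eta_0,\eta_1,\ldots\in(0,1]$, with positive prior probabilities $q_0,q_1,\ldots$ that sum to $1$. Rate $j$ is \emph{active} in round $t$ if $t\geq2^j$, so only finitely many rates are active at any time.

\begin{algorithm}[h]
\SetAlgoNoLine
\KwIn{Slack $\eps=1-\theta$, learning rates $\eta_j$, and prior $q_j$.}
Let $\phi_{i,j}^0=q_j$ for every voter $i$ and every $j$.\\
\For{$t=1,2,\ldots$}{
Give voter $i$ the weight $w_i^t=\sum_{j\text{ active}}\eta_j\phi_{i,j}^{t-1}$.\\
Observe the ballots, and select $c^t$ by weighted approval voting.\\
Compute the shares $r_i^t$ of a Nash lottery for round $t$.\\
For every $i$ and every active $j$, let
\[
\phi_{i,j}^t=\phi_{i,j}^{t-1}\,(1+\eta_j\theta r_i^t)\,(1-\eta_jx_i^t).
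\]
For every $i$ and every inactive $j$, let $\phi_{i,j}^t=\phi_{i,j}^{t-1}$.
}
\caption{Deterministic weights for proportional representation.}\label{alg}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Fix $\eps\in[0,1)$ and $q\in(0,1)$. Run Algorithm~\ref{alg} with $\eta_j=2^{-j}$ for $j\geq0$, with $q_0=q$, and with $q_j=\frac{1-q}{j(j+1)}$ for $j\geq1$. In any election, every group $S$ of size $\alpha n$ and entitlement $\ell$ satisfies the following.
\begin{enumerate}
\item[(a)] If $\ell\geq1$, then $\bar u(S)\geq\theta\ell-4\sqrt{\ell\Lambda}$, where
\[
\Lambda\triangleq1+\ln\frac1{(1-q)(\eps+\theta\alpha)}+2\ln(2+\log_2\ell).
\]
\item[(b)] If $\eps>0$ and $\bar u(S)=0$, then $\ell\leq\frac1\theta\left(\ln\frac1\eps+\frac32\ln\frac1q\right)$.
\end{enumerate}
\end{theorem}

For $\eps>0$ we have $\eps+\theta\alpha\geq\eps$, so part (a) gives a bound in terms of $\ell$ alone. For $\eps=0$ it gives ratio $1$ to groups that make up a fixed fraction of the electorate, but the error then grows with $\ln(1/\alpha)$.

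The proof rests on two lemmas, which hold for any choice of parameters. Define the \emph{potential} and the \emph{winning score} of round $t$ by
\[
\Phi^t\triangleq\frac1n\sum_{i=1}^n\sum_j\phi_{i,j}^t
\qquad\text{and}\qquad
g^t\triangleq\frac1n\sum_{i=1}^nw_i^tx_i^t.
\]
All the numbers $\phi_{i,j}^t$ are nonnegative, and $\Phi^0=1$. The first lemma says that the winning scores are paid for out of the potential.

\begin{lemma}\label{lem:potential}
$\Phi^T+\eps\sum_{t=1}^Tg^t\leq1$.
\end{lemma}
\begin{proof}
The winner maximizes the weighted sum of values over the alternatives. By linearity, it also does at least as well as any lottery, so $\frac1n\sum_iw_i^tr_i^t\leq g^t$. Moreover, $(1+\eta\theta r)(1-\eta x)\leq1+\eta(\theta r-x)$ for all $\eta,r,x\geq0$. Therefore,
\[
\Phi^t-\Phi^{t-1}\leq\frac1n\sum_{i=1}^nw_i^t(\theta r_i^t-x_i^t)\leq(\theta-1)g^t=-\eps g^t.
\]
Summing over $t$ proves the lemma.
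\end{proof}

The second lemma shows that a neglected group makes \emph{both} terms of Lemma~\ref{lem:potential} large. We use the convention $0^0=1$.

\begin{lemma}\label{lem:group}
For every group $S$ of size $\alpha n$ and every $j$,
\[
q_j\,(1-\eta_j)^{\bar u(S)}\,(\eps+\theta\alpha)\prod_{t=2^j}^T\big(1+\eta_j\theta e_t(S)\big)\leq1.
\]
\end{lemma}
\begin{proof}
Write $\eta=\eta_j$ and $e_t=e_t(S)$, and let
\[
Q\triangleq q_j(1-\eta)^{\bar u(S)}\leq1
\qquad\text{and}\qquad
P_t\triangleq\prod_{s=2^j}^t(1+\eta\theta e_s),
\]
where an empty product equals $1$. We claim that for $0\leq t\leq T$,
\begin{equation}\label{eq:mean}
\frac1{|S|}\sum_{i\in S}\phi_{i,j}^t\geq\prod_{i\in S}(\phi_{i,j}^t)^{1/|S|}\geq QP_t.
\end{equation}
The first transition is the inequality of arithmetic and geometric means. For the second, expand $\phi_{i,j}^t$ as a product. By Lemma~\ref{lem:share}, the factors $1+\eta\theta r_i^s$ contribute at least $P_t$ to the geometric mean. Since $1-\eta x\geq(1-\eta)^x$ for $x\in[0,1]$, the factors $1-\eta x_i^s$ contribute at least $(1-\eta)^{\bar u(S)}$.

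Taking $t=T$ in Equation~\eqref{eq:mean} gives
\begin{equation}\label{eq:first}
\Phi^T\geq\alpha QP_T.
\end{equation}

Next, consider a round $t\geq2^j$. Some alternative has value at least $e_t/\alpha$ for every member of $S$, and the score of the winner is at least the score of this alternative. Hence
\[
g^t\geq\frac{e_t}{\alpha n}\sum_{i\in S}w_i^t
\geq\eta e_t\cdot\frac1{|S|}\sum_{i\in S}\phi_{i,j}^{t-1}
\geq\eta e_tQP_{t-1}
=\frac Q\theta\,(P_t-P_{t-1}).
\]
The right-hand side telescopes, and the scores of earlier rounds are nonnegative, so
\begin{equation}\label{eq:second}
\sum_{t=1}^Tg^t\geq\frac Q\theta\,(P_T-1).
\end{equation}
Substitute Equations~\eqref{eq:first} and~\eqref{eq:second} into Lemma~\ref{lem:potential}, and multiply by $\theta$. We obtain
\[
QP_T(\theta\alpha+\eps)\leq\theta+\eps Q\leq1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\bar u=\bar u(S)$ and $e_t=e_t(S)$. Let $z\triangleq\theta\alpha$ and $y\triangleq\eps+z$, and note that $0<y\leq1$.

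\medskip\noindent\emph{Part (a).}
We have $\Lambda\geq1$. If $\ell\leq\Lambda$, then the claimed bound is negative, so assume that $\ell>\Lambda$. Choose $j\geq1$ such that $\eta=2^{-j}$ satisfies
\[
\tfrac12\sqrt{\Lambda/\ell}\leq\eta<\sqrt{\Lambda/\ell}.
\]
Then $j\leq1+\log_2\ell$, and therefore $\ln\frac1{q_jy}\leq\Lambda-1$. Let $\ell'\triangleq\sum_{t=2^j}^Te_t$. Each claim is at most $1$, so $\ell-1/\eta\leq\ell'\leq\ell$.

Now take logarithms in Lemma~\ref{lem:group}. Using $\ln(1+s)\geq s-s^2/2$ for $s\geq0$, and $\ln\frac1{1-\eta}\leq\frac\eta{1-\eta}$, we get
\[
\eta\theta\left(1-\frac\eta2\right)\ell'\leq\Lambda-1+\frac{\eta}{1-\eta}\,\bar u.
\]
Rearranging,
\[
\bar u\geq(1-\eta)\left(1-\frac\eta2\right)\theta\ell'-\frac{\Lambda-1}\eta
\geq\theta\ell-\frac32\eta\ell-\frac\Lambda\eta
\geq\theta\ell-\frac72\sqrt{\ell\Lambda},
\]
where the second transition uses the bounds on $\ell'$, and the third uses the choice of $\eta$.

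\medskip\noindent\emph{Part (b).}
Apply Lemma~\ref{lem:group} with $j=0$, for which $\eta_0=1$. Since $\bar u=0$, it gives
\[
\sum_{t=1}^T\ln(1+\theta e_t)\leq\ln\frac1y+\ln\frac1q.
\]
We have $\ln(1+s)\geq s/(1+s/2)$ for $s\geq0$, and $\theta e_t\leq z\leq1$. It follows that
\[
\theta\ell\leq\left(1+\frac z2\right)\left(\ln\frac1y+\ln\frac1q\right)
\leq\ln\frac1y+\frac z2\ln\frac1y+\frac32\ln\frac1q.
\]
Finally, the middle term satisfies
\[
\frac z2\ln\frac1y\leq\frac zy=1-\frac\eps y\leq\ln\frac y\eps.
\]
We conclude that $\theta\ell\leq\ln\frac1\eps+\frac32\ln\frac1q$.
\end{proof}

A single learning rate already gives a constant-factor approximation. Under approval ballots the scheme is especially simple: in each round a voter's weight is multiplied by $1+\frac49r_i^t$, and it is then divided by $3$ if she approves the winner.

\begin{theorem}\label{thm:three}
With $\eps=1/3$, $\eta_0=2/3$ and $q_0=1$, Algorithm~\ref{alg} gives $\bar u(S)>\ell(S)/3-1$ for every group $S$. In particular, it is a $3$-approximation of EJR.
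\end{theorem}
\begin{proof}
We may assume that $\ell(S)>0$. For $s\in[0,1]$ we have $1+\frac49s\geq(13/9)^s$. Since $\eps+\theta\alpha\geq1/3$, Lemma~\ref{lem:group} implies that $(13/9)^{\ell(S)}\leq3^{\bar u(S)+1}$. The first claim follows because $(13/9)^3=2197/729>3$. If $\ell(S)\geq3k$, then $\bar u(S)>k-1$. Under approval ballots satisfactions are integers, so some member of $S$ has satisfaction at least $k$.
\end{proof}

\subsection{An Impossibility Result}\label{sec:impossible}

The slack $\eps$ might look like an artifact of our analysis. The next theorem shows that it is unavoidable, and that its cost in Theorem~\ref{thm:upper}(b) is the right one.

\begin{theorem}\label{thm:lower}
Let $\rho\in(0,1)$, and let $\R$ be a semi-online rule with $\rho(\R)\geq\rho$. Then $h(\R)\geq\frac1\rho\ln\frac1{1-\rho}$. This is true even if the guarantee is required only for elections in which each voter approves exactly one alternative per round.
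\end{theorem}

The adversary starts with many tiny blocs, each of which wants an alternative of its own. Once a bloc has been served, it joins a large party, which soon has claims of its own. If a fraction $v$ of the blocs have been served, then the parties take a fraction $\rho v$ of the rounds. With time measured in units of one bloc's entitlement, this means that $dv/ds\leq1-\rho v$, so $v$ cannot reach $1$ before time $h^*(\rho)$.

The rule could try to escape by serving the parties ahead of schedule. To prevent this, the adversary repeatedly replaces the parties by much larger ones, for which all earlier service is negligible.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $\theta\in(0,\rho)$ and a rational number $h$ with $0<h<h^*(\theta)$. We will construct an election in which a group with entitlement $h$ is never satisfied. This implies that $h(\R)\geq h$. The theorem follows by letting $h$ tend to $h^*(\theta)$, and then $\theta$ tend to $\rho$.

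\paragraph{Parameters.}
Since $\theta<\rho(\R)$, there is an $\ell_0$ such that
\begin{equation}\label{eq:guarantee}
F_\R(\ell)\geq\theta\ell\qquad\text{for all }\ell\geq\ell_0.
\end{equation}
The inequality $h<h^*(\theta)$ is equivalent to $1-e^{-\theta h}<\theta$. We can therefore choose an integer $M\geq h$ and a number $\kappa\in(0,\theta/2)$ such that, with $\delta\triangleq h/M$,
\begin{equation}\label{eq:choice}
(1+4\kappa)\left(1-(1-\theta\delta)^M\right)<\theta.
\end{equation}
Choose an integer $K\geq\max\{2/\kappa^2,\,2\ell_0/\delta\}$, and then an integer $N\geq K^M/\kappa$ such that $\delta N$ is an integer. The election has $M$ \emph{phases} of $\delta N$ rounds each, so $T=hN$. The voters are divided into $N$ \emph{blocs} of $B$ voters each, where $B\geq T/\kappa$. The rule is told $n=NB$ and $T$ in advance.

\paragraph{The adversary.}
Unless the adversary \emph{stops}, as described below, all members of a bloc cast the same ballots. We may thus speak of the satisfaction of a bloc. At the start of phase $j\in[M]$, call a bloc \emph{served} if its satisfaction so far is positive, and \emph{rich} if its satisfaction so far exceeds $\kappa\delta K^j$.

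The adversary takes the blocs that are served but not rich, and forms as many disjoint \emph{parties} of exactly $K^j$ blocs as it can. In every round of phase $j$ there is one alternative for each party, approved by exactly its members. There is also one alternative for each bloc that is not in a party, approved by exactly that bloc.

At the end of phase $j$, the adversary checks whether the alternative of each party won at least $(\theta-2\kappa)\delta K^j$ times during the phase. If so, it continues. If not, it stops: in each remaining round, every voter approves a private alternative that nobody else approves. As $\R$ is deterministic, this process defines a single election.

\paragraph{The adversary never stops.}
Suppose that some party fails the check in phase $j$. Its members were not rich, so at the end of the phase each of them has satisfaction less than
\[
\kappa\delta K^j+(\theta-2\kappa)\delta K^j=(\theta-\kappa)\delta K^j.
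\]
At most $T\leq\kappa B$ voters are satisfied in the remaining rounds. Remove these voters from the party, and call the resulting group $S$. Then $|S|\geq(1-\kappa)K^jB$, and $S$ agrees in all $\delta N$ rounds of phase $j$. Consequently,
\[
\ell(S)\geq(1-\kappa)\delta K^j\geq\delta K/2\geq\ell_0.
\]
By Equation~\eqref{eq:guarantee}, some member of $S$ ends with satisfaction at least $\theta(1-\kappa)\delta K^j\geq(\theta-\kappa)\delta K^j$. This is a contradiction.

\paragraph{Most served blocs are in parties.}
A round of phase $i$ satisfies at most $K^i$ blocs. At the start of phase $j$, the total satisfaction of the blocs is therefore at most
\[
\delta N\sum_{i=1}^{j-1}K^i\leq2\delta NK^{j-1}.
\]
It follows that at most $2N/(\kappa K)\leq\kappa N$ blocs are rich. In addition, fewer than $K^j\leq\kappa N$ blocs are left over when the parties are formed. Let $v_j$ be the fraction of blocs that are served at the start of phase $j$. Then the parties of phase $j$ contain at least $(v_j-2\kappa)N$ blocs in total.

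\paragraph{Some bloc is never served.}
Every party passes the check. Hence the number of rounds of phase $j$ that are won by parties is at least
\[
\frac{(v_j-2\kappa)N}{K^j}\cdot(\theta-2\kappa)\delta K^j\geq(\theta v_j-4\kappa)\,\delta N.
\]
These rounds satisfy only blocs that have already been served. Each other round of the phase serves at most one new bloc. Letting $v_{M+1}$ be the fraction of blocs that are served at the end, we obtain
\[
v_{j+1}\leq v_j+\delta-(\theta v_j-4\kappa)\delta=(1-\theta\delta)v_j+(1+4\kappa)\delta
\qquad\text{for all }j\in[M].
\]
Since $v_1=0$ and $\theta\delta<1$, this recurrence and Equation~\eqref{eq:choice} give
\[
v_{M+1}\leq(1+4\kappa)\,\frac{1-(1-\theta\delta)^M}{\theta}<1.
\]
So some bloc is never satisfied. Its members agree in all $T$ rounds and make up a $1/N$ fraction of the voters, so its entitlement is $T/N=h$.
\end{proof}

The two halves now fit together.

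\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the scheme of Theorem~\ref{thm:upper} with $\eps=1-\rho$. In part (a), $\Lambda=O(\ln\ln\ell)$ as $\ell\to\infty$, uniformly over elections and groups. The ratio of the scheme is therefore at least $\rho$. By part (b), its threshold is at most $h^*(\rho)+\frac3{2\rho}\ln\frac1q$, which tends to $h^*(\rho)$ as $q\to1$. Weighting schemes are online and online rules are semi-online, so Theorem~\ref{thm:lower} gives the matching lower bound for all three classes.

Finally, suppose that a semi-online rule had ratio at least $1$. Its threshold would be finite, because its ratio is positive. But by Theorem~\ref{thm:lower}, its threshold would be at least $h^*(\rho)$ for every $\rho<1$, and $h^*(\rho)\to\infty$ as $\rho\to1$.
\end{proof}

\begin{corollary}\label{cor:e}
No semi-online rule is a $c$-approximation of EJR for $c<e/(e-1)$.
\end{corollary}
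\begin{proof}
A $c$-approximation has ratio at least $1/c$ and threshold at most $c$. By Theorem~\ref{thm:main}, $c>1$ and $c\geq h^*(1/c)=c\ln\frac c{c-1}$. Thus $\frac c{c-1}\leq e$, which is equivalent to $c\geq\frac e{e-1}$.
\end{proof}

\section{Discussion}

We close with some remarks on the scope of the results.

\paragraph{Weights are enough}
A weighting scheme is a very restricted kind of rule. It commits to its weights before seeing the ballots, and it never examines the exponentially many groups that it protects. Nonetheless, Theorem~\ref{thm:main} shows that no other online rule has a better trade-off between ratio and threshold. An organization that already uses approval voting need only change the weights.

\paragraph{Computation}
In round $t$, Algorithm~\ref{alg} updates $O(n\log(t+1))$ numbers and maximizes one concave function over a simplex. The maximization need not be exact. If the lottery satisfies Proposition~\ref{prop:nash} with $(1+\gamma)n$ in place of $n$, then the proofs of Section~\ref{sec:possible} go through with every claim $e_t(S)$ divided by $1+\gamma$.

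\paragraph{Intermediate entitlements}
Theorem~\ref{thm:main} is exact about the two ends of the function $F_\R$, namely, where it becomes positive and how fast it eventually grows. We have not characterized what is possible in between. In particular, we do not know whether the square-root term in Theorem~\ref{thm:upper}(a) is necessary, or where in $[e/(e-1),3]$ the best approximation factor for EJR lies.

\paragraph{A weaker axiom}
PJR counts the rounds in which \emph{any} member of a group is satisfied. Our positive results carry over to it immediately. Our lower bound does not, because under PJR a large party inherits all the service that was given to its parts. The corresponding trade-off for PJR remains open.

\begin{thebibliography}{99}

\bibitem[Aziz et~al.(2019)]{ABM19}
H.~Aziz, A.~Bogomolnaia, and H.~Moulin.
Fair mixing: The case of dichotomous preferences.
In \emph{EC}, 2019.

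\bibitem[Aziz et~al.(2017)]{ABCEFW17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2), 2017.

\bibitem[Borodin and Lueger(2026)]{BL26}
A.~Borodin and T.~Lueger.
Online temporal voting: Strategyproofness, proportionality and asymptotic analysis.
arXiv:2603.26504, 2026.

\bibitem[Bulteau et~al.(2021)]{BHPRT21}
L.~Bulteau, N.~Hazon, R.~Page, A.~Rosenfeld, and N.~Talmon.
Justified representation for perpetual voting.
\emph{IEEE Access}, 9, 2021.

\bibitem[Cesa-Bianchi et~al.(2007)]{CMS07}
N.~Cesa-Bianchi, Y.~Mansour, and G.~Stoltz.
Improved second-order bounds for prediction with expert advice.
\emph{Machine Learning}, 66, 2007.

\bibitem[Chandak et~al.(2024)]{CGP24}
N.~Chandak, S.~Goel, and D.~Peters.
Proportional aggregation of preferences for sequential decision making.
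In \emph{AAAI}, 2024.

\bibitem[Chaudhuri et~al.(2009)]{CFH09}
K.~Chaudhuri, Y.~Freund, and D.~Hsu.
A parameter-free hedging algorithm.
In \emph{NIPS}, 2009.

\bibitem[Freund and Schapire(1997)]{FS97}
Y.~Freund and R.~E. Schapire.
A decision-theoretic generalization of on-line learning and an application to boosting.
\emph{Journal of Computer and System Sciences}, 55(1), 1997.

\bibitem[Haghtalab et~al.(2017)]{HNP17}
N.~Haghtalab, R.~Noothigattu, and A.~D. Procaccia.
Weighted voting via no-regret learning.
arXiv preprint, March 2017.

\bibitem[Hazon et~al.(2026)]{HST26}
N.~Hazon, L.~Schmerler, and N.~Teh.
Proportional representation in temporal voting with ranked preferences.
arXiv:2609.30555, 2026.

\bibitem[Kalyanasundaram and Pruhs(2000)]{KP00}
B.~Kalyanasundaram and K.~R. Pruhs.
An optimal deterministic algorithm for online $b$-matching.
\emph{Theoretical Computer Science}, 233, 2000.

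\bibitem[Karp et~al.(1990)]{KVV90}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani.
An optimal algorithm for on-line bipartite matching.
In \emph{STOC}, 1990.

\bibitem[Koolen and van Erven(2015)]{KvE15}
W.~M. Koolen and T.~van Erven.
Second-order quantile methods for experts and combinatorial games.
In \emph{COLT}, 2015.

\bibitem[Kozachinskiy et~al.(2025)]{KSS25}
A.~Kozachinskiy, A.~Shen, and T.~Steifer.
Optimal bounds for dissatisfaction in perpetual voting.
In \emph{AAAI}, 2025.

\bibitem[Lackner(2020)]{Lac20}
M.~Lackner.
Perpetual voting: Fairness in long-term decision making.
In \emph{AAAI}, 2020.

\bibitem[Skowron(2021)]{Sko21}
P.~Skowron.
Proportionality degree of multiwinner rules.
In \emph{EC}, 2021.

\bibitem[Teh(2026)]{Teh26}
N.~Teh.
The price of proportional representation in temporal voting.
arXiv:2605.11157, 2026.

\end{thebibliography}

\end{document}
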